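\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\J{{\mathbf J}}
\def\h{{\mathbf h}}
\def\x{{\mathbf x}}
\def\0{{\mathbf 0}}
\def\N{{\mathbb N}}
\def\cP{{\mathcal P}}
\newcommand{\dbl}[1]{\langle\langle #1 \rangle\rangle}

\title[Ursell functions]{A short proof of the monotonicity of Ursell functions in the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Shlosman~\cite{Shl86} showed that the Ursell function $u_{2k}$ of a zero-field Ising ferromagnet has sign $(-1)^{k-1}$. A theorem of Camia, Jiang and Newman~\cite{CJN23,CJN26} states that $(-1)^{k-1}u_{2k}$ is also nondecreasing in every coupling; one consequence is the monotonicity of the first Lee--Yang zero~\cite[Theorem~2]{CJN23}. The argument in~\cite{CJN23} relied on an inequality to which Borgnia, Chung and Shapiro~\cite{BCS26} found a counterexample. The only complete proof we know of is in the erratum~\cite{CJN26}. It combines a random current expansion, a decomposition into clusters, an interpolation in the couplings and an induction on the degree of Taylor coefficients. In this note we replace all four by an induction in which a single edge is deleted. We use no graphical representation and no earlier correlation inequality.

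From~\cite{CJN26} we keep the reformulation in terms of Taylor coefficients at imaginary field, the use of two copies of the model, and the idea that ratios of partition functions should have nonnegative coefficients. The variables $s,t$ below go back to Percus~\cite{Per75} and Lebowitz~\cite{Leb74}, and expanding a duplicated Boltzmann factor with nonnegative coefficients is Ginibre's method~\cite{Gin70}. Inductions on ratios of partition functions are familiar from the repulsive lattice gas, whose Mayer coefficients also alternate in sign; see~\cite{SS05}. What is new here is a stronger induction hypothesis, Proposition~\ref{prop:main}(a), which survives the addition of an edge.

Fix a finite graph $G=(V,E)$ with \textit{ferromagnetic couplings} $\J=(J_{uv})_{uv\in E}\in[0,\infty)^E$. Subgraphs inherit their couplings from $G$, so we leave $\J$ out of the notation. For a field $\h\in\mathbb{C}^V$ and a configuration $\sigma\in\{-1,+1\}^V$, put
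\[
W_{G,\h}(\sigma):=\exp\Big[\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_{u\in V}h_u\sigma_u\Big].
\]
The partition function and the expectation of a function $f$ of the spins are
\[
Z_{G,\h}:=\sum_{\sigma}W_{G,\h}(\sigma),\qquad \langle f\rangle_{G,\h}:=\frac{1}{Z_{G,\h}}\sum_{\sigma}f(\sigma)W_{G,\h}(\sigma).
\]
Because $Z_{G,\0}>0$, both $\ln Z_{G,\h}$ and $\langle f\rangle_{G,\h}$ are analytic for $\h$ near $\0$, and we consider only such $\h$. The zero-field \textit{Ursell functions} are the joint cumulants
\begin{equation}\label{eq:ursell}
	u_k(\sigma_{j_1},\dots,\sigma_{j_k}):=\left.\frac{\partial^k\ln Z_{G,\h}}{\partial h_{j_1}\cdots\partial h_{j_k}}\right|_{\h=\0},\qquad k\in\N=\{1,2,\dots\},\quad j_1,\dots,j_k\in V.
\end{equation}
Those of odd order vanish, as $Z_{G,\h}$ is even in $\h$.

\begin{theorem}[\cite{CJN23,CJN26}]\label{thm:main}
	On every finite graph $G=(V,E)$ with ferromagnetic couplings, the inequality
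	\begin{equation}\label{eq:main}
		(-1)^{k-1}\frac{\partial u_{2k}(\sigma_{j_1},\dots,\sigma_{j_{2k}})}{\partial J_{uv}}\geq 0
	\end{equation}
	holds for all $uv\in E$, all $k\in\N$ and all $j_1,\dots,j_{2k}\in V$, repetitions allowed.
\end{theorem}

\begin{remark}
	Shlosman's inequality $(-1)^{k-1}u_{2k}\geq0$ is proved along the way: it is the case $T=1$ of Proposition~\ref{prop:main}(a) below.
\end{remark}

From now on $\h=i\x$, with $\x\in\mathbb{R}^V$ near $\0$. We abbreviate $Z_G:=Z_{G,i\x}$ and $\langle\cdot\rangle_G:=\langle\cdot\rangle_{G,i\x}$, regard these as functions of $\x$, and write $\partial_w:=\partial/\partial x_w$. Let $\cP$ be the class of functions of $\x$, analytic near $\0$, all of whose Taylor coefficients at $\0$ are real and nonnegative. This class contains the nonnegative constants and is closed under sums, products and partial derivatives. By the geometric series,
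\begin{equation}\label{eq:geometric}
	\frac{1}{c-f}=\sum_{n=0}^{\infty}\frac{f^n}{c^{n+1}}\in\cP\qquad\text{if } f\in\cP,\ f(\0)=0\text{ and }c>0.
\end{equation}
The equation $\tan'=1+\tan^2$ shows that every derivative of $\tan$ is a polynomial in $\tan$ with nonnegative coefficients. Hence $\tan x_u$ and its derivative $1/\cos^2x_u$ belong to $\cP$.

For any $u,v\in V$, adjacent or not, let
\[
H_{G,uv}:=\langle\sigma_u\sigma_v\rangle_{G,\0}-\langle\sigma_u\sigma_v\rangle_{G},
\]
a function of $\x$ that vanishes at $\0$. If $uv\in E$, then $\partial\ln Z_{G,\h}/\partial J_{uv}=\langle\sigma_u\sigma_v\rangle_{G,\h}$. Since $-i^{2k}=(-1)^{k-1}$, differentiating \eqref{eq:ursell} in $J_{uv}$ gives
\begin{equation}\label{eq:reduction}
	(-1)^{k-1}\frac{\partial u_{2k}(\sigma_{j_1},\dots,\sigma_{j_{2k}})}{\partial J_{uv}}=\partial_{j_1}\cdots\partial_{j_{2k}}H_{G,uv}(\0).
\end{equation}

Finally, for a function $f$ of two configurations $\sigma,\tau\in\{-1,+1\}^V$, set
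\[
\dbl{f}_G:=\frac{1}{Z_G^2}\sum_{\sigma,\tau}f(\sigma,\tau)W_{G,i\x}(\sigma)W_{G,i\x}(\tau),\qquad s_u:=\frac{\sigma_u+\tau_u}{2},\qquad t_u:=\frac{\sigma_u-\tau_u}{2}.
\]
Then $s_ut_u=0$ and $\dbl{s_u}_G=\langle\sigma_u\rangle_G$. Also $\sigma_u\sigma_v-\tau_u\tau_v=2(s_ut_v+s_vt_u)$, so for all $u,v,w\in V$,
\begin{align}\label{eq:gradient}
	\partial_wH_{G,uv}&=-i\big[\langle\sigma_u\sigma_v\sigma_w\rangle_G-\langle\sigma_u\sigma_v\rangle_G\langle\sigma_w\rangle_G\big]\nonumber\\
	&=-\frac{i}{2}\dbl{(\sigma_u\sigma_v-\tau_u\tau_v)(\sigma_w-\tau_w)}_G
	=-2i\dbl{s_ut_vt_w}_G-2i\dbl{s_vt_ut_w}_G.
\end{align}
By \eqref{eq:reduction}, Theorem~\ref{thm:main} follows from part (b) of the next statement.

\begin{proposition}\label{prop:main}
	Every finite graph $G=(V,E)$ with ferromagnetic couplings satisfies:
	\begin{enumerate}[(a)]
		\item $-i\dbl{s_wT}_G\in\cP$ for all $w\in V$ and all monomials $T=\prod_{u\in U}t_u^{n_u}$, where $U\subseteq V$ may be empty and each $n_u\in\N$;
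		\item $H_{G,uv}\in\cP$ for all $u,v\in V$.
	\end{enumerate}
\end{proposition}

Up to a factor of $4$, the functions in (a) with $T$ of degree two are those of~\cite[Claim~3]{CJN26}. Allowing every degree lets us argue by induction on $|E|$, using the following identities.

\begin{lemma}\label{lem:edge}
	Let $G'$ be obtained from $G$ by deleting an edge $uv$ and keeping all vertices. Write $J:=J_{uv}$, $R:=Z_{G'}/Z_G$ and $c:=Z_{G,\0}/Z_{G',\0}>0$. For every $w\in V$ and every function $f$ of $(\sigma,\tau)$,
	\begin{align}
		R&=\frac{1}{c-\sinh(J)H_{G',uv}},\label{eq:ratio}\\
		-i\langle\sigma_w\rangle_G&=-i\langle\sigma_w\rangle_{G'}+\sinh(J)\,R\,\partial_wH_{G',uv},\label{eq:one}\\
		\dbl{t_uf}_G&=R^2\,\dbl{t_uf\,[1+\sinh(2J)t_ut_v+(\cosh(2J)-1)t_u^2t_v^2]}_{G'}.\label{eq:two}
	\end{align}
\end{lemma}
\begin{proof}
	The edge $uv$ multiplies the weight of $\sigma$ by $e^{J\sigma_u\sigma_v}=\cosh(J)+\sinh(J)\sigma_u\sigma_v$. Thus
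	\[
	Z_G/Z_{G'}=\cosh(J)+\sinh(J)\langle\sigma_u\sigma_v\rangle_{G'}=c-\sinh(J)H_{G',uv},
	\]
	which is \eqref{eq:ratio}. Since $\partial_w\ln Z_G=i\langle\sigma_w\rangle_G$, the logarithmic derivative of \eqref{eq:ratio} is \eqref{eq:one}.

	The same edge multiplies the weight of $(\sigma,\tau)$ by $e^{J(\sigma_u\sigma_v+\tau_u\tau_v)}=e^{2J(s_us_v+t_ut_v)}$. Therefore
	\[
	\dbl{t_uf}_G=R^2\dbl{t_uf\,e^{2J(s_us_v+t_ut_v)}}_{G'}=R^2\dbl{t_uf\,e^{2Jt_ut_v}}_{G'},
	\]
	where the second equality holds because $s_u=0$ whenever $t_u\neq0$. As $t_ut_v\in\{-1,0,1\}$, the last exponential equals the square bracket in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
	On any given graph, (a) implies (b). Indeed, $H_{G,uv}(\0)=0$, and by (a) and \eqref{eq:gradient} every first partial derivative of $H_{G,uv}$ lies in $\cP$.

	So it suffices to prove (a) for $G$, assuming (a) and (b) for all graphs with fewer edges; this assumption is empty when $E=\emptyset$. Whichever edge $uv$ is deleted in Lemma~\ref{lem:edge}, we then have $H_{G',uv}\in\cP$, and hence $R\in\cP$ by \eqref{eq:ratio} and \eqref{eq:geometric}. Fix $w\in V$ and $T=\prod_{u\in U}t_u^{n_u}$.

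	\smallskip
	\noindent\textit{Case 1: $U=\emptyset$.} The function in (a) is $-i\langle\sigma_w\rangle_G$. If $E=\emptyset$, it equals $\tan x_w\in\cP$. Otherwise, delete any edge and apply \eqref{eq:one}. The functions $-i\langle\sigma_w\rangle_{G'}$, $R$ and $\partial_wH_{G',uv}$ all lie in $\cP$, and so does $-i\langle\sigma_w\rangle_G$.

	\smallskip
	\noindent\textit{Case 2: some $u\in U$ belongs to an edge $uv$.} Delete that edge. Since $t_u$ is a factor of $T$, \eqref{eq:two} gives
	\[
	-i\dbl{s_wT}_G=R^2\cdot\big(-i\dbl{s_wT'}_{G'}\big),
	\]
	where $T'$ is a linear combination of the monomials $T$, $Tt_ut_v$ and $Tt_u^2t_v^2$ with nonnegative constant coefficients. The right-hand side lies in $\cP$, by (a) for $G'$.

	\smallskip
	\noindent\textit{Case 3: $U$ is nonempty and consists of isolated vertices.} If $w\in U$, then $s_wT=0$. Suppose $w\notin U$. For each $u\in U$, the sum over $(\sigma_u,\tau_u)$ factors out. The four values of this pair have total weight $(2\cos x_u)^2$, and the two with $t_u=\pm1$ have weight $1$ each. Therefore
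	\[
	-i\dbl{s_wT}_G=-i\langle\sigma_w\rangle_G\prod_{u\in U}\frac{1+(-1)^{n_u}}{4\cos^2x_u},
	\]
	which lies in $\cP$ by Case 1.

	\smallskip
	Thus (a) holds for $G$. Proposition~\ref{prop:main} follows, and with it Theorem~\ref{thm:main}.
\end{proof}

\subsection*{AI statement}
An AI system (Claude) found this proof and wrote this note, starting from~\cite{CJN26}.

\begin{thebibliography}{9}

\bibitem{BCS26}
N.~Borgnia, J.-H. Chung, and J.~Shapiro.
\newblock Comparing the Lee--Yang gap with the mass gap in the sub-critical planar Ising model.
\newblock arXiv:2609.25348, 2026.

\bibitem{CJN23}
F.~Camia, J.~Jiang, and C.~M. Newman.
\newblock Monotonicity of Ursell functions in the Ising model.
\newblock {\em Comm. Math. Phys.}, 401(3):2459--2482, 2023.

\bibitem{CJN26}
F.~Camia, J.~Jiang, and C.~M. Newman.
\newblock Erratum to: Monotonicity of Ursell functions in the Ising model.
\newblock arXiv:2611.09151, 2026.

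\bibitem{Gin70}
J.~Ginibre.
\newblock General formulation of Griffiths' inequalities.
\newblock {\em Comm. Math. Phys.}, 16:310--328, 1970.

\bibitem{Leb74}
J.~L. Lebowitz.
\newblock GHS and other inequalities.
\newblock {\em Comm. Math. Phys.}, 35:87--92, 1974.

\bibitem{Per75}
J.~K. Percus.
\newblock Correlation inequalities for Ising spin lattices.
\newblock {\em Comm. Math. Phys.}, 40:283--308, 1975.

\bibitem{SS05}
A.~D. Scott and A.~D. Sokal.
\newblock The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma.
\newblock {\em J. Stat. Phys.}, 118:1151--1261, 2005.

\bibitem{Shl86}
S.~B. Shlosman.
\newblock Signs of the Ising model Ursell functions.
\newblock {\em Comm. Math. Phys.}, 102:679--686, 1986.

\end{thebibliography}

\end{document}
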